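\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\bq}{\bar q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}

\title{\bf Homoclinic Tubes in the Perturbed Discrete Nonlinear
Schr\"odinger Equation Through Conservation of Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Li's theorem that the discrete cubic nonlinear
Schr\"odinger equation, under a family of Hamiltonian perturbations, has
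codimension 2 transversal homoclinic tubes. First we check an explicit
heteroclinic orbit joining two points on a circle of fixed points. Then we use
the Hamiltonian itself as the coordinate transversal to the center-stable and
center-unstable manifolds. To first order, their splitting is the difference
of the values of the perturbation at the two ends of the orbit. This is a
trigonometric polynomial of degree two with an evident simple zero. No Lax
pair, Melnikov integral or numerical computation is needed, and the region of
parameters is explicit for every lattice size $N\ge3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Homoclinic tubes go back to Silnikov \cite{Sil68}, who showed that the
symbolic dynamics near a transversal homoclinic orbit has an analogue in which
tori take the place of points. They arise naturally in Hamiltonian systems
where a few hyperbolic directions coexist with many neutral ones.

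Li constructed such tubes for Hamiltonian perturbations of the nonlinear
Schr\"odinger (NLS) equation in \cite{Li99}, and of its integrable
discretization in \cite{Li03}. The proof in \cite{Li03} develops the Floquet
theory of the Lax pair, computes the gradient of a spectral invariant, and
evaluates it on heteroclinic orbits through a B\"acklund-Darboux
transformation. This leads to a Melnikov integral, and the nondegeneracy of
its zeros is read from plotted graphs. Similar machinery is used for
dissipative perturbations in \cite{LM97} and for time-periodic ones in
\cite{Li06}. Our aim is to prove the existence theorem of
\cite[Theorem 5.1]{Li03} without it.

We keep the terminology of \cite{Li03}. Let $W^{(c)}$ be a locally invariant
center manifold, and let $W^{(cu)}$ and $W^{(cs)}$ be its center-unstable and
center-stable manifolds, continued by the flow as immersed manifolds. A
{\em transversal homoclinic tube asymptotic to} $W^{(c)}$ is a manifold $\HH$,
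other than $W^{(c)}$ but of the same dimension, along which $W^{(cu)}$ and
$W^{(cs)}$ intersect transversally.

Two observations shorten the proof. The first is that one point of transversal
intersection already produces a tube, so the splitting need only be measured
along one curve. We choose a curve of points whose unperturbed orbits tend to
fixed points. The second is that fixed points are critical points of the
Hamiltonian. Because of this, conservation of energy determines the tangent
spaces of both manifolds along that curve, including their first order
variation under the perturbation.

Measuring a splitting near a circle of fixed points by an energy difference is
an established idea. It appears in the work of Kova\v{c}i\v{c} \cite{Kov92}
and of Haller and Wiggins \cite{HW93} on orbits homoclinic to resonances, and
Haller \cite{Hal98} applied it to multi-pulse orbits of the discrete NLS
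equation. A Melnikov function built from the Hamiltonian is also used in
\cite{CEMS96}, and its suitability is questioned in \cite[Section 2]{Li03}.
What we add is a direct infinitesimal form of the idea (Lemma \ref{tangent})
and the resulting proof of Li's theorem. Beyond elementary ODE theory, we
quote only the general invariant manifold theorem that defines $W^{(c)}$,
$W^{(cu)}$ and $W^{(cs)}$.

Section 2 sets up the problem, Section 3 verifies the heteroclinic orbits, and
Section 4 introduces the invariant submanifolds. The theorem is stated and
proved in Section 5, and Section 6 concludes.

\section{Formulation of the Problem}

Fix $N\ge3$, and put $h=1/N$ and $m=\lfloor N/2\rfloor$. The phase space $\cS$
consists of the complex sequences $q=(q_n)$ with $q_{n+N}=q_n=q_{-n}$. Its real
dimension is $2m+2$. The system of \cite{Li03} is
\begin{equation}\label{sys}
i\dot q_n=\rho_n\,\frac{\pa H}{\pa\bq_n},\qquad
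\rho_n=1+h^2|q_n|^2,\qquad H=H_0+\e H_1,
\end{equation}
where
\begin{align*}
H_0&=\frac1{h^2}\sum_{n=0}^{N-1}\Big\{\bq_n(q_{n+1}+q_{n-1})
      -\frac{2\rho}{h^2}\ln\rho_n\Big\},\qquad \rho=1+h^2\om^2,\\
H_1&=\frac1{h^2}\sum_{n=0}^{N-1}\Big\{\al_1(q_n+\bq_n)
      +\al_2(q_n^2+\bq_n^2)\Big\}\ln\rho_n .
\end{align*}
The parameters $\e$, $\al=(\al_1,\al_2)$ and $\om>0$ are real. The derivatives
in (\ref{sys}) are taken before evenness is imposed. We write $F^t_\e$ for the
local flow on $\cS$.

For $v\in\cS$, equation (\ref{sys}) gives
$dH\cdot v=2\,\mathrm{Re}\sum_n i\dot q_n\bar v_n/\rho_n$. The choices
$v=\dot q$ and $v=i\dot q$ show that {\em $H$ is conserved, and its critical
points in $\cS$ are exactly the fixed points of the flow}.

When $\e=0$ the system reads
\begin{equation}\label{AL}
ih^2\dot q_n=\rho_n(q_{n+1}+q_{n-1})-2\rho\,q_n .
\end{equation}
It is invariant under $q\mapsto e^{i\ga}q$. Identifying a constant sequence
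with its value, we see that it has the circle of fixed points
\[
S=\{\om e^{i\theta}:\theta\in\R\}.
\]
Let $\be=\pi/N$. As in \cite{Li03}, we take $\om$ in the interval
\[
I=(N\tan\be,\ N\tan2\be)\quad(N\ge5),\qquad
I=(N\tan\be,\ \infty)\quad(N=3,4).
\]
Since $h\om>\tan\be$, we can define $\vp$ and $\la>0$ by
\begin{equation}\label{phi}
h^2\om^2\sin^2\vp=\rho\sin^2\be,\qquad \be<\vp<\frac\pi2,\qquad
\la=2\om^2\sin2\vp .
\end{equation}

\section{Heteroclinic Orbits of the Discrete NLS Equation}

The following solution is the discrete Akhmediev breather, found by Narita
with Hirota's bilinear method; see \cite{CS23} for its history and for the
form used here. It is also the solution obtained in \cite{Li03} by a
B\"acklund-Darboux transformation. We verify it directly.

\begin{lemma}\label{orbit}
Let $x_n=\dfrac{\cos\vp}{\cos\be}\cos2n\be$. For every real $\ga$,
\begin{equation}\label{Q}
Q^\ga_n(t)=\om e^{i\ga}\,\frac{\cosh(\la t+2i\vp)+x_n}{\cosh\la t+x_n}
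\end{equation}
is a solution of (\ref{AL}) in $\cS$. As $t\to\pm\infty$,
\[
Q^\ga(t)=p_\pm(\ga)+O(e^{-\la|t|}),\qquad
p_\pm(\ga)=\om e^{i(\ga\pm2\vp)}\in S .
\]
\end{lemma}

\noindent Proof: The sequence $x_n$ is even and $N$-periodic, and $|x_n|<1$.
So (\ref{Q}) is a curve in $\cS$, and it has the stated limits. To check the
equation, take $\ga=0$ and $\tau=\la t$. Write $Q_n=\om g_n/f_n$, where $g_n$
and $f_n$ are the numerator and the denominator of the fraction in (\ref{Q}).
We have
\[
x_{n+1}+x_{n-1}=2x_n-4x_n\sin^2\be,\qquad
x_{n+1}x_{n-1}=x_n^2-4\sin^2\be\cos^2\vp .
\]
With $U_n=\cos^2\vp+x_n\cosh\tau$ and $V_n=\cos\vp+x_n\cosh(\tau+i\vp)$, these
relations and the addition formulas give
\begin{align*}
f_{n+1}f_{n-1}-f_n^2&=-4U_n\sin^2\be,\\
|g_n|^2-f_n^2&=-4U_n\sin^2\vp,\\
g_{n+1}f_{n-1}+g_{n-1}f_{n+1}-2g_nf_n&=-8V_n\sin^2\be\cos\vp,\\
i(\dot g_nf_n-g_n\dot f_n)&=-2\la V_n\sin\vp .
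\end{align*}
By (\ref{phi}), the first two lines yield
$\rho_n=1+h^2|Q_n|^2=\rho f_{n+1}f_{n-1}/f_n^2$. The last two then yield
\[
ih^2\dot Q_n
=\frac{\om\rho}{f_n^2}\,(g_{n+1}f_{n-1}+g_{n-1}f_{n+1}-2g_nf_n)
=\rho_n(Q_{n+1}+Q_{n-1})-2\rho\,Q_n .\quad\Box
\]

\section{Invariant Submanifolds}

\subsection{Linear Invariant Subspaces}

By phase invariance, the linearization of (\ref{AL}) has the same spectrum at
all points of $S$. At the point $\om$ it is
\[
i\dot v_n=h^{-2}\rho\,(v_{n+1}-2v_n+v_{n-1})+2\om^2(v_n+\bar v_n).
\]
The space $\cS$ is the direct sum of the planes
$v_n=(\xi+i\eta)\cos2jn\be$, $0\le j\le m$. On the $j$-th plane,
\[
\dot\xi=-\nu_j\eta,\qquad \dot\eta=(\nu_j-4\om^2)\xi,\qquad
\nu_j=4h^{-2}\rho\sin^2j\be,
\]
so the eigenvalues are $\pm\sqrt{\nu_j(4\om^2-\nu_j)}$. For $j=0$ they vanish.
For $j=1$ they are $\pm\la$, since $\nu_1=4\om^2\sin^2\vp$. For $2\le j\le m$
they are imaginary, since $\om\in I$ gives
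\[
\tfrac14h^2(\nu_j-4\om^2)\ \ge\ \sin^22\be-h^2\om^2\cos^22\be\ >\ 0 .
\]
Thus each point of $S$ has one stable direction, one unstable direction, and a
center subspace of codimension 2.

\subsection{Persistent Locally Invariant Submanifolds}

We use the center manifold theorem in the following form.

\begin{theorem}[Fenichel {\cite[Theorem 9.1]{Fen79}}]\label{fen}
Let $Y$ be a smooth vector field in finite dimensions, and let $K$ be a compact
subset of a smooth manifold of fixed points. Suppose that the stable, center
and unstable subspaces $E^s_p$, $E^c_p$, $E^u_p$ of $DY(p)$ have dimensions
independent of $p\in K$. Then for each finite $r\ge2$ there are locally
invariant $C^r$ manifolds containing $K$ whose tangent spaces at every
$p\in K$ are $E^c_p$, $E^c_p\oplus E^s_p$ and $E^c_p\oplus E^u_p$. The second
and the third carry $C^{r-1}$ families of stable and unstable fibers,
respectively. The fibers through $p\in K$ are the local strong stable and
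strong unstable manifolds of $p$.
\end{theorem}

Apply this to (\ref{sys}) augmented by $\dot\e=0$, $\dot\al=0$, $\dot\om=0$.
The set $K$ is given by $q\in S$ and $\e=0$, with $(\al,\om)$ in as large a
compact subset of $\R^2\times I$ as we wish. The center subspaces project onto
the parameter space. Fixing the parameters therefore gives manifolds
$W^{(c)}_\e$, $W^{(cs)}_\e$, $W^{(cu)}_\e$ in $\cS$, of codimensions $2$, $1$,
$1$. They lie in a thin neighborhood of the plane of constant sequences, and
have two properties.
\begin{itemize}
\item[(a)] They are locally invariant, and are $C^2$ jointly with the
parameters.
\item[(b)] The manifold $W^{(cs)}_0$ is tangent along $S$ to the center-stable
subspaces, and contains the local stable curves of the points of $S$, with
lengths bounded below. The same holds for $W^{(cu)}_0$ with ``unstable'' in
place of ``stable''.
\end{itemize}
Such manifolds need not be unique. The argument below applies to any choice of
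them, in particular to that of \cite[Section 4]{Li03}.

\section{Existence of Transversal Homoclinic Tubes}

From now on we treat $\e$ as a variable with $\dot\e=0$, and regard
$H=H_0(q)+\e H_1(q)$ as a function on $\cS\times\R$. By Lemma \ref{orbit} and
(b), there is $T>0$ such that $Q^\ga(t)\in W^{(cs)}_0$ and
$Q^\ga(-t)\in W^{(cu)}_0$ for all $t\ge T$ and all $\ga$. Hence
\[
\W_+=\{(q,\e):F^{T}_\e(q)\in W^{(cs)}_\e\},\qquad
\W_-=\{(q,\e):F^{-T}_\e(q)\in W^{(cu)}_\e\}
\]
are $C^2$ hypersurfaces in $\cS\times\R$, and both contain the points
$(Q^\ga(0),0)$. Since $p_+(\ga)\ne p_-(\ga)$, the point $Q^\ga(0)$ is not
fixed, and so
\begin{equation}\label{reg}
dH_0\ne0\quad\mbox{at }Q^\ga(0).
\end{equation}

\begin{lemma}\label{tangent}
The tangent space of $\W_\pm$ at $(Q^\ga(0),0)$ is the hyperplane
\[
dH=H_1(p_\pm(\ga))\,d\e .
\]
\end{lemma}

\noindent Proof: We treat $\W_+$; for $\W_-$, reverse time. Put $p=p_+(\ga)$.
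The function
\[
G(q,\e)=H-\e H_1(p)=H_0(q)+\e\,[H_1(q)-H_1(p)]
\]
is conserved. It has a critical point at $(p,0)$, because $dH_0(p)=0$. Hence
$dG=O(e^{-\la t})$ along the orbit $(Q^\ga(t),0)$ as $t\to+\infty$.

Let $v(0)$ be tangent to $\W_+$ at $(Q^\ga(0),0)$, and let $v(t)$ be its image
under the linearized flow. For $t\ge T$, the vector $v(t)$ is tangent to the
locally invariant manifold $\{(q,\e):q\in W^{(cs)}_\e\}$. In a chart of this
manifold at $(p,0)$ it solves an equation $\dot v=A(t)v$, where $A(t)$ tends
to the linearization $A$ at $(p,0)$ of the restricted vector field. By (b),
the eigenvalues of $A$ are those on the center-stable subspace, together with
a zero for $\e$. None has positive real part, so
$\langle Av,v\rangle\le\frac\la4|v|^2$ in a suitable inner product. It follows
that $v(t)=O(e^{\la t/2})$.

The number $dG\cdot v(t)$ is independent of $t$, since $G$ is conserved. It is
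also $O(e^{-\la t/2})$, so it is zero. Thus the tangent space of $\W_+$ is
contained in $\ker dG$, which is a hyperplane by (\ref{reg}). The two are
therefore equal. $\Box$

\medskip
The role of the Melnikov function will be played by
\[
M(\ga)=H_1(p_+(\ga))-H_1(p_-(\ga)).
\]
On the circle $S$ we have
$H_1(\om e^{i\theta})=2N^3\om\,(\al_1\cos\theta+\al_2\om\cos2\theta)\ln\rho$.
Substituting $\theta=\ga\pm2\vp$ gives
\begin{equation}\label{M}
M(\ga)=-C\sin\ga\,\big(\al_1+4\al_2\om\cos2\vp\,\cos\ga\big),\qquad
C=4N^3\om\sin2\vp\,\ln\rho>0 .
\end{equation}
Thus $M(0)=M(\pi)=0$, and
\[
M'(0)=-C(\al_1+4\al_2\om\cos2\vp),\qquad
M'(\pi)=C(\al_1-4\al_2\om\cos2\vp).
\]
At least one of these two zeros is simple whenever $(\al,\om)$ lies in
\[
\E_*=\{(\al,\om)\in\R^2\times I:\ \al_1\ne0\ \mbox{ or }\
\al_2\cos2\vp\ne0\},
\]
which is open and dense in $\R^2\times I$.

\begin{theorem}\label{main}
Let $N\ge3$, and let $\E$ be any region whose closure is a compact subset of
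$\E_*$. There is $\e_0>0$ such that, for all $(\al,\om)\in\E$ and
$0<|\e|<\e_0$, the system (\ref{sys}) has a transversal homoclinic tube of
codimension 2, asymptotic to the codimension 2 center manifold $W^{(c)}_\e$.
\end{theorem}

\noindent Proof: Fix $(\al,\om)$ in the closure of $\E$, and let
$\ga_0\in\{0,\pi\}$ be a simple zero of $M$. By (\ref{reg}), there is a linear
map $y:\cS\to\R^{2m+1}$ such that $(y,H,\e)$ are coordinates on $\cS\times\R$
near $(Q^{\ga_0}(0),0)$. By Lemma \ref{tangent}, the hypersurfaces $\W_\pm$ are
locally graphs of $C^2$ functions,
\[
H=E_\pm(y,\e).
\]
Put $D=E_+-E_-$, and put $y_\ga=y(Q^\ga(0))$ for $\ga$ near $\ga_0$. Both
graphs contain $(Q^\ga(0),0)$, and Lemma \ref{tangent} gives
$\pa_\e E_\pm(y_\ga,0)=H_1(p_\pm(\ga))$. Hence
\[
D(y_\ga,0)=0,\qquad \pa_\e D(y_\ga,0)=M(\ga).
\]
Consequently
\begin{equation}\label{div}
D(y_\ga,\e)=\e\,\Delta(\ga,\e),\qquad
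\Delta(\ga,\e)=\int_0^1(\pa_\e D)(y_\ga,s\e)\,ds ,
\end{equation}
where $\Delta$ is $C^1$ and $\Delta(\ga,0)=M(\ga)$. By the implicit function
theorem, there are $\e_0>0$ and, for each $|\e|<\e_0$, a value $\ga(\e)$ near
$\ga_0$ at which $\Delta=0$ and $\pa_\ga\Delta\ne0$.

The same $\ga_0$, $T$ and $y$ can be used for nearby $(\al,\om)$, and by (a)
the function $\Delta$ is $C^1$ jointly with these parameters. So $\e_0$ can be
chosen locally uniformly, and by compactness uniformly on $\E$.

Now fix $0<|\e|<\e_0$. By (\ref{div}), the function $D(\cdot,\e)$ vanishes at
$y_{\ga(\e)}$. Its derivative there along the curve $\ga\mapsto y_\ga$ is
$\e\,\pa_\ga\Delta\ne0$. The graphs of $E_+(\cdot,\e)$ and $E_-(\cdot,\e)$ are
pieces of $F^{-T}_\e(W^{(cs)}_\e)$ and $F^T_\e(W^{(cu)}_\e)$, and near this
point they therefore intersect transversally in a submanifold
$\HH_{\rm loc}\subset\cS$ of codimension 2. It lies near the nonconstant
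sequence $Q^{\ga_0}(0)$, and so away from $W^{(c)}_\e$.

The vector field is tangent to both hypersurfaces, hence to $\HH_{\rm loc}$.
Thus
\[
\HH=\bigcup_tF^t_\e(\HH_{\rm loc})
\]
is an invariant immersed manifold, still of codimension 2. Since the flow
preserves transversality, $\HH$ is the required tube. $\Box$

\begin{remark}\rm
Theorem \ref{main} is \cite[Theorem 5.1]{Li03}, with the unspecified region of
that statement made explicit. The range of $\e$ is written there as
$(-\e_0,\e_0)$, but the value $\e=0$ must be understood as excluded: by Lemma
\ref{tangent}, the unperturbed manifolds are tangent along the orbits $Q^\ga$.
As in \cite{Li03}, the manifold $W^{(c)}_\e$ is only locally invariant, so
orbits may leave it through its boundary.
\end{remark}

\begin{remark}\rm
Neither statement prescribes the position or the size of the tube. Ours lies
near the orbits asymptotic to $S$. The proof in \cite{Li03} uses the assertion
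that $W^{(cu)}$ and $W^{(cs)}$ coincide when $\e=0$, and thereby parametrizes
the tube over a domain independent of $\e$. We have not needed that assertion.
If it is granted, the same uniformity follows here: then $D(y,0)=0$ for all
$y$, so (\ref{div}) holds with $y$ in place of $y_\ga$, and the implicit
function theorem applies to $D/\e$ on a fixed neighborhood of $y_{\ga_0}$.
\end{remark}

\section{Conclusion}

The homoclinic tubes of the perturbed discrete NLS equation have been obtained
from one explicit solution, the center manifold theorem, and conservation of
energy. The form of the perturbation entered only through its values on the
circle $S$. Hence, for $\om\in I$, the same proof gives a tube for every
smooth real perturbation $H_1$ that is invariant under $q_n\mapsto q_{-n}$ and
for which
\[
\ga\ \mapsto\ H_1(\om e^{i(\ga+2\vp)})-H_1(\om e^{i(\ga-2\vp)})
\]
has a simple zero. The symbolic dynamics near these tubes for $N>3$, a problem
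raised in \cite{Li03}, is not addressed here.

\end{document}
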